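\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\proof}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill{\bf qed}\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\vp}{\hat\varphi}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\TL}{{\rm TL}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}
\newcommand{\phys}{{P,{\rm phys}}}
\newcommand{\mass}{m_{\rm eff}}
\newcommand{\rad}{L^2_{\rm rad}}
\newcommand{\tr}{\mathop{\rm tr}}
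\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\title{\sc A short construction of the physical states of non-relativistic quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiroshima and Suzuki carried out the Gupta-Bleuler procedure for nonrelativistic
quantum electrodynamics in the dipole approximation. Their theorems on asymptotic
completeness, the physical subspace, the physical scattering operator and the physical
Hamiltonian are given a short self-contained proof, under weaker assumptions on the form
factor. The main tools are one Gaussian computation and Cook's method.
\end{abstract}

\section{Introduction}
\subsection{The Gupta-Bleuler formalism}
In the Lorentz gauge the radiation field $\A_\mu$ acts on a space with an indefinite
metric. Following Gupta and Bleuler \cite{Gupta,Bleuler}, one keeps the vectors
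annihilated by the positive frequency part of $\partial^\mu\A_\mu$ and divides by the
null vectors among them. The quotient should be a Hilbert space on which the Hamiltonian
is self-adjoint. Rigorous results of this kind are known for a static source \cite{Suzuki}
and for the Dirac-Maxwell model \cite{FU}.

Hiroshima and Suzuki \cite{HS} treated nonrelativistic quantum electrodynamics (NRQED)
in the dipole approximation. There the current is not conserved, so they impose the
subsidiary condition on the asymptotic fields. Their proof builds on Arai's analysis of
the Coulomb gauge \cite{Ar1,Ar2}. It takes from there the unitarity of a singular
integral operator, defined through boundary values of a resolvent. It also uses the
implementability theorem for Bogoliubov transformations \cite{Shale,Rui} and the ground
state energy computed in \cite{HSp}.

The diagonalization has since been freed from scattering theory \cite{NNS,Der,MSU}.
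The closest of these works is that of Matsuzawa, Sasaki and Usami \cite{MSU}, who handle
a much larger class of Hamiltonians by means of the Heinz inequality, the
implementability theorem and the irreducibility of the Weyl operators. To reach
asymptotic completeness from there one would still add the Kato-Birman theory
(cf.\ \cite{BNP}) and a proof that the singular spectrum is empty.
The proof given below uses none of these results. It relies only on the spectral theorem
and the textbook facts about Fock space listed in Section 2.1.

\subsection{Main results and plan of the paper}
Let $H_P$ be the Hamiltonian at electron momentum $P\in\RR^3$. We prove the four main
results of \cite{HS}:
\begin{description}
\item[(i)] the asymptotic fields of $H_P$ exist and are complete (Theorem \ref{complete});
\item[(ii)] the incoming and outgoing physical subspaces are given explicitly, are
positive semi-definite, and are different (Theorems \ref{subspace} and \ref{different});
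\item[(iii)] the physical scattering operator is unitary (Theorem \ref{physS});
\item[(iv)] the physical Hamiltonian is self-adjoint and has a unique ground state, with
explicit energy (Theorem \ref{physH}).
\end{description}

{\bf (i)} An explicit positive trace class operator $B$ solves the Riccati equation of
the model. Applying the Hamiltonian to a plane wave times the Gaussian defined by $B$
gives the diagonalization, the self-adjointness and the ground state energy together.
For the one-particle wave operators $W_\pm$, Cook's integral \cite{Cook} taken over the
{\it whole} time axis shows that $W_+-W_-$ has dense range in the radial functions.
Since the spectrum is simple there, $W_\pm$ are unitary. No boundary value of a resolvent
appears.

{\bf (ii)} The same identity gives $W_+\ne W_-$, and this separates the two physical
subspaces.

{\bf (iii), (iv)} The quotient map is the second quantization of the projection onto
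transversal photons. It intertwines $H_P$ with a free Hamiltonian, so that the resolvent
construction of \cite{HS} is not needed.

Several ingredients are borrowed. The operator $B$ is
$\omega^{-1/2}(S-\omega)\omega^{-1/2}$, where $S$ is the one-particle Hamiltonian of
\cite{MSU}, and it occurs in this form in \cite{IIMS}. The trace formula for the energy is
in \cite{MSU}. For square roots of rank one perturbations see \cite{CHN,Gamet}, and for
the symmetric form $M\omega M$ of the one-particle Hamiltonian see \cite{GS,Chr}.
Gaussian changes of measure \cite{Shale,Rosen} and the double commutator estimate (used
also in \cite{MSU}) are classical. The use of simple spectrum to compare the ranges of
wave operators goes back to Kuroda \cite{Kuroda}. The shift of the longitudinal mode in
Section 5 is that of \cite{HS}.

Section 2 fixes the model and Section 3 diagonalizes its vector part. Section 4 proves (i),
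Section 5 proves (ii), and Section 6 proves (iii) and (iv).

\section{NRQED in the Lorentz gauge}
\subsection{Boson Fock space}
Scalar products are antilinear in the first argument. We write $\F(\mathfrak h)$ for the
Boson Fock space over $\mathfrak h$, $\Omega$ for its vacuum, $\F_{\rm fin}$ for the finite
particle subspace and $N$ for the number operator. We take $a(f)$ antilinear in $f$; the
convention of \cite{HS} is recovered by conjugating $f$. Put
$$\Phi(f)=\frac{a(f)+a^*(f)}{\sqrt2},\qquad C(f)=e^{a^*(f)-a(f)},\qquad
\varepsilon(f)=e^{a^*(f)}\Omega .$$
Then $a(h)\varepsilon(f)=(h,f)\varepsilon(f)$ and
$C(f)\Omega=e^{-\|f\|^2/2}\varepsilon(f)$.

An operator $a(f)+a^*(f')+c$ always means the closure from $\F_{\rm fin}$. Its commutator
with $(1+\delta N)^{-1}$ has norm $O(\sqrt\delta)$, so it equals the adjoint of its formal
adjoint. Hence a unitary operator which takes each $\Phi(f)$ to a field plus a constant
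transforms these closed operators according to the formal rules.

Let $\mathfrak h$ be a finite sum of copies of $L^2=L^2(\RR^3)$, let $\omega(k)=|k|$ and
$\hf=d\Gamma(\omega)$. We use the following standard facts \cite{AraiBook,Simon}.
\begin{description}
\item[(F1)] $\|a^\sharp(f)\Psi\|\le\|f\|\,\|(N+1)^{1/2}\Psi\|$, and $e^{i\Phi(f)}$ is
strongly continuous in $f$. If $\omega^{\pm1/2}f\in\mathfrak h$, then $a^\sharp(f)$ and
$\Phi(f)^2$ are $\hf$-bounded.
\item[(F2)] $C(f)^*a(h)C(f)=a(h)+(h,f)$. If $f\in D(\omega)$, then $C(f)D(\hf)=D(\hf)$ and
$C(f)^*\hf C(f)=\hf+a^*(\omega f)+a(\omega f)+(f,\omega f)$.
\item[(F3)] The common kernel of the $a(h)$, with $h$ in a subspace $\mathfrak m$, is
$\F(\mathfrak m^\perp)$.
\item[(F4)] A real orthonormal basis $\{\chi_n\}$ of $L^2$ identifies $\F(L^2)$ with
$L^2(\mu)$, where $d\mu=\prod_n\pi^{-1/2}e^{-q_n^2}dq_n$, so that $\Omega=1$, and
$\Phi(\chi_n)=q_n$ and $\Phi(i\chi_n)$ are the position and momentum of the $n$th
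oscillator. The functions $e^{i\Phi(y)}$, $y$ real, span a dense subspace.
\end{description}
Let $A\ge0$ be self-adjoint and real (that is, commuting with complex conjugation), and let
$y_1,\dots,y_n\in D(A)$ be real. For functions $F=F(\Phi(y_1),\dots,\Phi(y_n))$ we have
\begin{equation}\label{OU}
d\Gamma(A)F=\sum_j\Phi(Ay_j)\,\partial_jF-\frac12\sum_{j,l}(y_j,Ay_l)\,\partial_j\partial_lF .
\end{equation}
For $F(x)=e^{it\cdot x}$ this is the identity
$d\Gamma(A)\varepsilon(f)=a^*(Af)\varepsilon(f)$. By integration over $t$ it extends to
Fourier transforms of Gaussian measures, which is all we need.

\subsection{Indefinite metric}
The state space is $\F=\F(\oplus^4L^2)=\F_\TL\otimes\F_0$. One-particle vectors are written
$f=(f_1,f_2,f_3,f_0)$, and $a(h,\mu)$ is the annihilation operator of the $\mu$th
component. With $\sigma={\rm diag}(1,1,1,-1)$ and $\eta=\Gamma(\sigma)$, the indefinite
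metric is
$$(\Psi|\Psi')=(\Psi,\eta\Psi'),$$
and $X^\dagger=\eta X^*\eta$. Fix real orthonormal polarization vectors $e^j(k)$ with
$e^3(k)=k/|k|$. We identify $(f_1,f_2,f_3)$ with the vector field $\vec f=\sum_jf_je^j$,
so that $\F_\TL=\F(L^2\otimes\CC^3)$. The standard basis of $\CC^3$ is denoted by
$\epsilon_1,\epsilon_2,\epsilon_3$. An operator on $L^2$ acts on $\vec f$ through each
{\it Cartesian} component.

\subsection{Definition of the Hamiltonian}
Let $m>0$ be the mass and $e\in\RR$ the charge of the electron.
\begin{assumption}\label{ass}
The form factor $\vp$ is real, rotation invariant, and continuous and nowhere zero on
$\RR^3\setminus\{0\}$. Moreover $\omega^{1/2}\vp,\ \omega^{-3/2}\vp\in L^2$.
\end{assumption}
This follows from Assumptions 2.3 and 3.1 of \cite{HS}, which also require exponential
decay and a H\"older condition. We suppose that $e\ne0$. If $e=0$, everything below holds
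with $B=0$ and $W_\pm=1$, except Lemma \ref{wave}(2) and Theorem \ref{different}, which
are then false. Set
$$\beta=\frac{e\vp}{\sqrt2\,\omega^{3/2}},\qquad
E_0=(\beta,\omega\beta)=\frac{e^2}2\|\vp/\omega\|^2,\qquad \mass=m+2E_0 .$$
The potentials at the origin are $\A_l=\Phi(\omega^{-1/2}\vp\,\epsilon_l)$, $l=1,2,3$, and
$e\A_0=a(\omega\beta,0)-a^*(\omega\beta,0)$. The Hamiltonian is
$$H_P=H_{\TL,P}\otimes1+1\otimes(\hf^0+e\A_0),\qquad
H_{\TL,P}=\frac1{2m}(P-e\vec\A)^2+\hf^\TL ,$$
with $D(H_P)=D(\hf)$ and $D(H_{\TL,P})=D(\hf^\TL)$. Here $\hf^\TL$ and $\hf^0$ are the
free Hamiltonians of $\F_\TL$ and $\F_0$. Note that $H_P$ is not symmetric.

\section{Diagonalization}
Under $\F_\TL=\otimes^3\F(L^2)$, the operator $H_{\TL,0}$ is the sum of three copies of
$$K=\hf+\frac12\Phi(g)^2,\qquad g=\frac{e\vp}{\sqrt{m\omega}},\qquad D(K)=D(\hf).$$
We diagonalize $K$ first.

\subsection{One-particle operators}
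For $s>0$ let $r_s=(s^2+\omega^2)^{-1}$ and $d(s)=1+(g,\omega r_sg)\ge1$. Define
\begin{equation}\label{B}
B=\frac2\pi\int_0^\infty\frac{s^2}{d(s)}\,\kb{r_sg}{r_sg}\,ds .
\end{equation}
\begin{lemma}\label{riccati}
$B$ is real and nonnegative, and ${\rm Ran}\,B\subset D(\omega)$. Both $B$ and $\omega B$
are trace class, and
\begin{equation}\label{ric}
\omega B+(\omega B)^*+B\omega B=\kb gg .
\end{equation}
\end{lemma}
\proof
The identity $\int_0^\infty s^2\|r_sf\|^2ds=\frac\pi4\|\omega^{-1/2}f\|^2$, applied to $g$
and $\omega g$, shows that the integrals for $B$ and $\omega B$ converge in trace norm.
This gives all but \eqref{ric}. Let $v=\omega^{1/2}g$ and $A=\omega^2+\kb vv$. Then
$$r_s-(A+s^2)^{-1}=d(s)^{-1}\kb{r_sv}{r_sv}.$$
Take $h\in C_0^\infty(\RR^3\setminus\{0\})$ and $f=\omega^{-1/2}h$. Subtracting from
$A^{1/2}f=\frac2\pi\int_0^\infty(1-s^2(A+s^2)^{-1})f\,ds$ the same formula for $\omega^2$,
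we get $A^{1/2}f=\omega^{1/2}(1+B)h$. Therefore
$$\|\omega^{1/2}(1+B)h\|^2=(f,Af)=\|\omega^{1/2}h\|^2+|(g,h)|^2 .$$
This is \eqref{ric} on a dense subspace.
\qed

Since ${\rm Ran}\,B\subset D(\omega)$, the operator $1+B$ maps $D(\omega)$ onto itself. Put
$$M=(1+B)^{1/2},\qquad \xi=M\omega M,\qquad w=M^{-1}g .$$
The operator $\xi$ is real, nonnegative, injective and self-adjoint on
$M^{-1}D(\omega)=MD(\omega)$. Equation \eqref{ric} says that
$M^2\omega M^2=\omega+\kb gg$. Hence
\begin{equation}\label{inter}
\xi M^{-1}=M\omega,\qquad \xi M=M^{-1}\omega+\kb wg\qquad\mbox{on }D(\omega).
\end{equation}
We also need the invertible real-linear map $Zf=M\re f+iM^{-1}\im f$. The operators
$M^{\pm1}-1$ and $Z^{\pm1}-1$ are compact.

\subsection{Vector potential}
\begin{lemma}\label{gauss}
There is a unitary operator $U$ on $\F(L^2)$ such that
$$U\Phi(f)U^*=\Phi(Zf),\qquad K=U\bigl(d\Gamma(\xi)+\tfrac12\tr\omega B\bigr)U^* .$$
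In particular $K$ is self-adjoint on $D(\hf)$.
\end{lemma}
\proof
In (F4) choose $B\chi_n=b_n\chi_n$, and let $\kappa_n=\sqrt{1+b_n}$. Because
$\sum b_n<\infty$, the product $\psi=\prod_n\kappa_n^{1/2}e^{-b_nq_n^2/2}$ converges
boundedly and is positive almost everywhere. The map $(q_n)\mapsto(\kappa_nq_n)$ carries
the product Gaussian measure $\psi^2\mu$ to $\mu$. So
$$(UF)(q)=\psi(q)F(\kappa_1q_1,\kappa_2q_2,\dots)$$
is unitary. It dilates the $n$th oscillator, multiplying $\Phi(\chi_n)$ by $\kappa_n$ and
$\Phi(i\chi_n)$ by $\kappa_n^{-1}$. The first formula follows by (F1).

For real $f,f'$ put $Q(\kb f{f'})=\Phi(f)\Phi(f')$. The $L^2(\mu)$-norm of this function is
at most $\|f\|\|f'\|$. Thus $Q$ extends to a continuous linear map from the real trace class
operators to $L^2(\mu)$, and $Q(A^*)=Q(A)$. Let $y\in D(\omega)$ be real, let $\Pi_n$ be the
projection onto the span of $\chi_1,\dots,\chi_n$, and let $B_n=B\Pi_n$. Since
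$\chi_j\in D(\omega)$ whenever $b_j>0$, we may apply \eqref{OU} to
$F_n=e^{i\Phi(y)-Q(B_n)/2}$:
$$\hf F_n=\Bigl\{i\Phi\bigl((1+B_n)\omega y\bigr)+\tfrac12(y,\omega y)
+\tfrac12\tr\omega B_n-Q\bigl(\omega B_n+\tfrac12B_n\omega B_n\bigr)\Bigr\}F_n .$$
As $n\to\infty$, $\omega B_n\to\omega B$ and $B_n\omega B_n\to B\omega B$ in trace norm,
while $F_n$ converges boundedly to a constant multiple of $e^{i\Phi(y)}\psi$. So this
vector lies in $D(\hf)$. By \eqref{ric} the $Q$-term tends to $\frac12\Phi(g)^2$, whence
$$K\,e^{i\Phi(y)}\psi=\Bigl\{i\Phi(M^2\omega y)+\tfrac12(y,\omega y)
+\tfrac12\tr\omega B\Bigr\}e^{i\Phi(y)}\psi .$$
Now put $y=Mx$ with $x\in D(\xi)$ real. Then $e^{i\Phi(y)}\psi=Ue^{i\Phi(x)}$,
$M^2\omega y=M\xi x$ and $(y,\omega y)=(x,\xi x)$. By \eqref{OU} for $\xi$, the last
identity reads
$$KUe^{i\Phi(x)}=U\bigl(d\Gamma(\xi)+\tfrac12\tr\omega B\bigr)e^{i\Phi(x)} .$$
The span of these $e^{i\Phi(x)}$ is dense and invariant under $e^{-td\Gamma(\xi)}$, $t>0$,
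so it is a core for $d\Gamma(\xi)$.

A closed symmetric operator which agrees with a self-adjoint operator on a core of the
latter is equal to it. It thus remains to see that $K$ is closed. We have
$$\hf\Phi(g)^2+\Phi(g)^2\hf=2\Phi(g)\hf\Phi(g)-(g,\omega g)$$
on finite particle vectors built from $D(\omega)$. This gives
$\|\hf\Psi\|^2\le\|K\Psi\|^2+\frac12(g,\omega g)\|\Psi\|^2$, which extends to $D(\hf)$ by
(F1). Hence $K$ is closed.
\qed

\begin{proposition}\label{diag}
Let $\alpha=\beta P/\mass\in L^2\otimes\CC^3$ and $G=C(\alpha)(U\otimes U\otimes U)$. Then
\begin{equation}\label{G}
G^*H_{\TL,P}G=d\Gamma(\xi)+E_\TL(P),\qquad
G^*\Phi(\vec f)G=\Phi(Z^{-1}\vec f)+\sqrt2\re(\alpha,\vec f),
\end{equation}
where
$$E_\TL(P)=\frac{|P|^2}{2\mass}+\frac3{2\pi}\int_{-\infty}^\infty
\frac{e^2s^2\|\vp/(s^2+\omega^2)\|^2}{m+e^2\|\vp/\sqrt{s^2+\omega^2}\|^2}\,ds .$$
In particular $H_{\TL,P}$ is self-adjoint, with unique ground state $G\Omega$.
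\end{proposition}
\proof
By (F2), conjugation with $C(\alpha)$ makes the replacements
$$P-e\vec\A\ \to\ \frac m{\mass}P-e\vec\A,\qquad
\hf^\TL\ \to\ \hf^\TL+\frac e{\mass}P\cdot\vec\A+\frac{E_0|P|^2}{\mass^2}.$$
Hence $C(\alpha)^*H_{\TL,P}C(\alpha)=H_{\TL,0}+|P|^2/2\mass$. Apply Lemma \ref{gauss} to the
three commuting nonnegative copies of $K$, whose domains intersect in $D(\hf^\TL)$. By
\eqref{B}, the integral term in $E_\TL(P)$ is $\frac32\tr\omega B$.
\qed

\section{LSZ formalism and asymptotic completeness}
\subsection{Wave operators}
Let $\rad\subset L^2$ be the subspace of radial functions.
\begin{lemma}\label{wave}
\begin{enumerate}
\item[(1)] The strong limits $W_\pm=\lim_{t\to\pm\infty}e^{it\xi}e^{-it\omega}$ exist and
are unitary, and $W_\pm^*\xi W_\pm=\omega$. They preserve $\rad$ and are the identity on its
orthogonal complement.
\item[(2)] $W_+\neq W_-$.
\end{enumerate}
\end{lemma}
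\proof
The subspace $\rad$ reduces $\omega$ and $B$, and $B=0$ on its complement. So we work in
$\rad$.

{\it Existence.} Let $J=(M+M^{-1})/2$. Since $J-1$ is compact and $e^{-it\omega}\to0$
weakly, we may replace $e^{it\xi}e^{-it\omega}$ by $e^{it\xi}Je^{-it\omega}$. By
\eqref{inter}, $\xi J-J\omega=\frac12\kb wg$. For $u\in C_0^\infty(0,\infty)$ put
$$h_u(k)=\frac{u(|k|)}{4\pi|k|^2g(k)} .$$
By Assumption \ref{ass} these vectors belong to $D(\omega)$ and are dense in $\rad$. We have
$$\frac d{dt}\,e^{it\xi}Je^{-it\omega}h_u
=\frac i2\Bigl(\int_0^\infty u(r)e^{-itr}dr\Bigr)e^{it\xi}w ,$$
and the right side is integrable in $t$. So $W_\pm$ exist, are isometric, and satisfy
$e^{it\xi}W_\pm=W_\pm e^{it\omega}$. Integrating over all $t\in\RR$, we obtain by Fourier
inversion
\begin{equation}\label{jump}
(W_+-W_-)h_u=i\pi\,u(\xi)w .
\end{equation}

{\it Density.} By \eqref{inter}, $(\xi^2+s^2)M^{-1}r_sg=d(s)w$. The vectors $r_sg$, $s>0$,
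span a dense subspace of $\rad$ because $g\ne0$ almost everywhere. Hence so do the vectors
$(\xi^2+s^2)^{-1}w$, and $w$ is cyclic for $\xi$. As $\xi$ is nonnegative and injective,
the vectors \eqref{jump} are dense in $\rad$. This proves (2).

{\it Unitarity.} The projection $\Pi=1-W_+W_+^*$ commutes with $\xi$, which has a cyclic
vector. So $\Pi=1_\Delta(\xi)$ for some Borel set $\Delta$. From
$W_+1_\Delta(\omega)=\Pi W_+=0$ we get $1_\Delta(\omega)=0$, and therefore also
$\Pi W_-=W_-1_\Delta(\omega)=0$. Thus $\Pi$ vanishes on the dense set \eqref{jump}, and
$W_+$ is onto. The same argument applies to $W_-$.
\qed

We let ``ex'' denote either ``out'' (sign $+$) or ``in'' (sign $-$), and define
$$U_\ex=G\,\Gamma(W_\pm)\otimes1\qquad\mbox{on }\F_\TL\otimes\F_0 .$$
This unitary operator commutes with $\eta$. By Proposition \ref{diag} and Lemma \ref{wave}
it maps $D(\hf)$ onto itself, and
\begin{equation}\label{UHU}
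U_\ex^*H_PU_\ex=\hf+e\A_0+E_\TL(P).
\end{equation}

\subsection{Asymptotic fields}
The LSZ operators, as in \cite[Section 4]{HS}, are the solutions of the Heisenberg equation
with the free evolution removed. For the scalar component that equation is
$\dot a=-i\omega(a-\beta)$. Thus
\begin{align*}
a_{P,t}(h,j)&=e^{itH_{\TL,P}}a(e^{-it\omega}h,j)e^{-itH_{\TL,P}},\qquad j=1,2,3,\\
a_{P,t}(h,0)&=a(h,0)-\bigl(h,(1-e^{it\omega})\beta\bigr).
\end{align*}
The dressed vacuum is
$$\Psi_P=e^{\|\beta\|^2/2}\,G\Omega\otimes\varepsilon(\beta)
=e^{\|\beta\|^2/2}\,U_\ex\,\varepsilon(0,0,0,\beta).$$

\begin{theorem}\label{complete}{\bf (Asymptotic completeness)}
For $h\in L^2$, the operators $a_{P,t}(h,\mu)$ and $a_{P,t}^\dagger(h,\mu)$ converge strongly
on $\F_{\rm fin}$ as $t\to\pm\infty$, to
\begin{equation}\label{aex}
a_{P,\ex}(h,j)=U_\ex\,a(h,j)\,U_\ex^*,\qquad a_{P,\ex}(h,0)=a(h,0)-(h,\beta)
\end{equation}
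and their $\eta$-adjoints. The vectors $\prod_{i=1}^na^\dagger_{P,\ex}(h_i,\mu_i)\Psi_P$,
with $n\ge0$ and $h_i\in\mathscr S(\RR^3)$, span a dense subspace of $\F$.
\end{theorem}
\proof
For $\mu=0$ the limit is given by the Riemann-Lebesgue lemma. For the vector part,
\eqref{G} gives
$$e^{itH_{\TL,P}}\Phi(e^{-it\omega}\vec f)e^{-itH_{\TL,P}}
=G\,\Phi(e^{it\xi}Z^{-1}e^{-it\omega}\vec f)\,G^*+\sqrt2\re(\alpha,e^{-it\omega}\vec f).$$
The last term tends to zero. Since $Z^{-1}-1$ is compact,
$e^{it\xi}Z^{-1}e^{-it\omega}\vec f\to W_\pm\vec f$. For $\Psi\in\F_{\rm fin}$ the vector
$$G\Phi(z)G^*\Psi=\bigl(\Phi(Zz)-\sqrt2\re(\alpha,Zz)\bigr)\Psi$$
is continuous in $z$ by (F1). So the limit is $U_\ex\Phi(\vec f)U_\ex^*\Psi$. Combining
$\vec f$ and $i\vec f$ gives \eqref{aex} and the adjoint relations.

Each $U_\ex^*a^\dagger_{P,\ex}(h,\mu)U_\ex$ is $\pm a^*(h,\mu)$ plus a constant. By (F2) this
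stays true after conjugation with $C=C(0,0,0,\beta)$. Moreover $\Psi_P$ is a multiple of
$U_\ex C\Omega$. The span in question is therefore the image under $U_\ex C$ of the
polynomials in the $a^*(h,\mu)$, $h\in\mathscr S(\RR^3)$, applied to $\Omega$. It is dense.
\qed

The scattering operator $S_P$ is defined by
$S_P\prod_ia^\dagger_{P,\out}(h_i,\mu_i)\Psi_P=\prod_ia^\dagger_{P,\inn}(h_i,\mu_i)\Psi_P$.
By \eqref{aex},
\begin{equation}\label{S}
S_P=U_\inn U_\out^* .
\end{equation}
It is unitary and commutes with $\eta$, so it is also $\eta$-unitary.

\section{Physical subspace}
Let $\A^\ex_\mu$ be the free field formed from the operators $a_{P,\ex}$. Because
$k\cdot e^j(k)=|k|\delta_{j3}$, the positive frequency part of $\partial^\mu\A_\mu^\ex$ is
$$c_{P,\ex}(h)=\frac i{\sqrt2}\bigl(a_{P,\ex}(\sqrt\omega h,3)-a_{P,\ex}(\sqrt\omega h,0)\bigr).$$
The physical subspace is
$$\V^\ex_\phys=\{\Psi\in\F\mid c_{P,\ex}(h)\Psi=0\mbox{ for all }h\in\mathscr S(\RR^3)\},$$
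and $\V^\ex_{P,{\rm null}}$ is the set of its vectors with $(\Psi|\Psi)=0$. Introduce the
subspaces
$$\mathfrak p=\{f\mid f_3=f_0\},\qquad \mathfrak t=\{f\mid f_3=f_0=0\}$$
of $\oplus^4L^2$, and let $\tau$ be the orthogonal projection onto $\mathfrak t$. Put
$$X_\ex=U_\ex\,C(0,0,-\beta,0),\qquad R_\ex=\Gamma(\tau)X_\ex^* .$$
The unitary operator $X_\ex$ commutes with $\eta$ and maps $D(\hf)$ onto itself.

\begin{theorem}\label{subspace}
We have $\V^\ex_\phys=X_\ex\F(\mathfrak p)$ and $\V_\phys^\out=S_P^{-1}\V_\phys^\inn$.
Moreover
\begin{equation}\label{metric}
(\Psi|\Psi')=(R_\ex\Psi,R_\ex\Psi'),\qquad \Psi,\Psi'\in\V^\ex_\phys .
\end{equation}
In particular $\V^\ex_\phys$ is positive semi-definite, and it is the sum of
$X_\ex\F(\mathfrak t)$ and
$\V^\ex_{P,{\rm null}}=X_\ex(\F(\mathfrak p)\ominus\F(\mathfrak t))$, which are orthogonal
for both metrics.
\end{theorem}
\proof
By \eqref{aex} and (F2),
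$$X_\ex^*\bigl(a_{P,\ex}(h,3)-a_{P,\ex}(h,0)\bigr)X_\ex=a(0,0,h,-h).$$
As $\sqrt\omega\,\mathscr S(\RR^3)$ is dense, (F3) gives the first claim. The second follows
from $S_P=X_\inn X_\out^*$. Let $p$ be the orthogonal projection onto $\mathfrak p$. The
third and zeroth components cancel in $(f,\sigma f')$ for $f,f'\in\mathfrak p$, that is,
$p\sigma p=\tau$. Hence $\Gamma(p)\eta\Gamma(p)=\Gamma(\tau)$, which is \eqref{metric}.
\qed

\begin{remark}\rm
In \cite{HS} the incoming subspace is written $U_P\mathcal W\F_\TL^{(0)}$. Their $U_P$
implements the incoming fields, so it is $U_\inn$ up to a phase. Their
$\mathcal W\F_\TL^{(0)}$ is, by its definition, $C(0,0,-\beta,0)\F(\mathfrak p)$. The two
descriptions thus agree.
\end{remark}

\begin{theorem}\label{different}
$\V^\inn_\phys\ne\V^\out_\phys$.
\end{theorem}
\proof
By \eqref{aex}, $U_\ex\varepsilon(\vec f,\beta)$ belongs to $\V^\ex_\phys$ if and only if
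$k\cdot\vec f=0$. Also
$$U_\inn\varepsilon(\vec f,\beta)=U_\out\varepsilon(\Sigma\vec f,\beta),\qquad
\Sigma=W_+^*W_- .$$
By Lemma \ref{wave} there is $h\in\rad$ with $\Sigma h\ne h$. Take
$\vec f=h\,(\epsilon_1-k_1k/|k|^2)$, for which $k\cdot\vec f=0$. Its spherical mean is
$\frac23h\epsilon_1$, so
$$k\cdot\Sigma\vec f=\tfrac23k_1(\Sigma h-h)\ne0 .$$
Hence $U_\inn\varepsilon(\vec f,\beta)$ lies in $\V^\inn_\phys$ but not in $\V^\out_\phys$.
\qed

\section{Physical Hamiltonian}
\subsection{Physical Hilbert space and physical scattering operator}
Let $\HH^\ex_\phys=\V^\ex_\phys/\V^\ex_{P,{\rm null}}$, with the scalar product induced by
$(\cdot|\cdot)$, and write $[\Psi]_\ex$ for the class of $\Psi$. By Theorem \ref{subspace},
$$\hat R_\ex:\HH^\ex_\phys\to\F(\mathfrak t),\qquad \hat R_\ex[\Psi]_\ex=R_\ex\Psi ,$$
is an isometric bijection. So $\HH^\ex_\phys$ is a Hilbert space, identified with the Fock
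space of transversal photons.

\begin{theorem}\label{physS}
The formula $S_\phys[\Psi]_\out=[S_P\Psi]_\inn$ defines a unitary operator from
$\HH^\out_\phys$ onto $\HH^\inn_\phys$.
\end{theorem}
\proof
By \eqref{S}, $R_\inn S_P=R_\out$. Hence $S_\phys=\hat R_\inn^{-1}\hat R_\out$.
\qed

\subsection{Physical Hamiltonian}
Let $\hf^{\rm T}$ be the free Hamiltonian of $\F(\mathfrak t)$.

\begin{theorem}\label{physH}
$H_P$ maps $D(H_P)\cap\V^\ex_\phys$ into $\V^\ex_\phys$, and
$$H^\ex_\phys[\Psi]_\ex=[H_P\Psi]_\ex,\qquad\Psi\in D(H_P)\cap\V^\ex_\phys ,$$
defines an operator in $\HH^\ex_\phys$. It satisfies
\begin{equation}\label{final}
\hat R_\ex H^\ex_\phys\hat R_\ex^{-1}=\hf^{\rm T}+E_\TL(P)+E_0 .
\end{equation}
Thus $H^\ex_\phys$ is self-adjoint, its lowest spectral point $E_\TL(P)+E_0$ is a simple
eigenvalue, and the ground state is $[\Psi_P]_\ex$.
\end{theorem}
\proof
Let $E=E_\TL(P)+E_0$ and $n=(0,0,\omega\beta,\omega\beta)$. By \eqref{UHU} and (F2),
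$$\tilde H:=X_\ex^*H_PX_\ex=\hf+E-a^*(n)-a(\sigma n)\qquad\mbox{on }D(\hf).$$
Observe that $\sigma n\perp\mathfrak p$, $n\in\mathfrak p$ and $\tau n=0$. For
$\Psi\in D(\hf)\cap\F(\mathfrak p)$ these relations give, in turn,
$$a(\sigma n)\Psi=0,\qquad a^*(n)\Psi\in\F(\mathfrak p),\qquad\Gamma(\tau)a^*(n)\Psi=0 .$$
Both $\F(\mathfrak p)$ and $\F(\mathfrak t)$ reduce $\hf$. Therefore
$\tilde H\Psi\in\F(\mathfrak p)$ and
$$\Gamma(\tau)\tilde H\Psi=(\hf^{\rm T}+E)\Gamma(\tau)\Psi .$$
So $H^\ex_\phys$ is well defined. Since $\Gamma(\tau)$ maps $D(\hf)\cap\F(\mathfrak p)$
{\it onto} $D(\hf^{\rm T})$, \eqref{final} holds with equality of domains. Finally
$\hf^{\rm T}\ge0$ has kernel $\CC\Omega$, and $X_\ex^*\Psi_P=\varepsilon(0,0,\beta,\beta)$
gives $\Psi_P\in\V^\ex_\phys$ and $R_\ex\Psi_P=\Omega$.
\qed

\begin{remark}\rm
In \cite{HS} the physical Hamiltonian is defined as $z+[R(z)]_\ex^{-1}$. Here $R(z)$ is the
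resolvent of the restriction of $H_P$ to $\V^\ex_\phys$, at a point $z$ where it passes to
the quotient, and $[R(z)]_\ex$ is the induced operator. The definition of $H^\ex_\phys$ in
Theorem \ref{physH} shows at once that $[R(z)]_\ex$ is a two-sided inverse of
$H^\ex_\phys-z$. The two definitions therefore give the same operator.
\end{remark}

\end{document}
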